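\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Sing}{Sing}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\OO{{\mathcal O}}
\def\E{{\mathcal E}}
\def\I{{\mathcal I}}

\begin{document}

\title[Exceptional curves on Enriques surfaces]{Exceptional curves on Enriques surfaces: a counterexample and a short proof of the corrected classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Knutsen and Lopez states that smooth plane quintics are the only exceptional curves on Enriques surfaces. This is false: we exhibit an Enriques surface containing a smooth complete intersection of two cubics. We then give a short proof that these two kinds of curves are the only ones.
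\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth irreducible complex curve of genus at least $4$. Its gonality $\gon C$ is the least degree of a pencil on $C$. Its Clifford index $\Cliff C$ is the least value of $\Cliff A=\deg A-2\dim|A|$ over the line bundles $A$ with $h^0(A)\ge2$ and $h^1(A)\ge2$. Coppens and Martens \cite[Thm.~2.3]{cm} proved that
\[ \gon C-3\le \Cliff C\le \gon C-2 . \]
The curve is called \emph{exceptional} when the lower bound is attained. The first examples are the smooth plane curves of degree at least $5$ and the smooth complete intersections of two cubics in $\PP^3$. A conjectural description of all exceptional curves is given in \cite{elms}, and those on del Pezzo and $K3$ surfaces are studied in \cite{kn2,kn3}.

Smooth plane quintics occur on Enriques surfaces \cite{sta,ume}. The main theorem of Knutsen and Lopez \cite[Thm.~1.1]{kl2} asserts that no other exceptional curve does, so that $\Cliff C=\gon C-2$ whenever $C^2\ne10$. \emph{Both assertions are false as stated}: there is a counterexample with $C^2=18$. The correct statement is the following.

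\begin{thm}\label{main}
An exceptional curve on an Enriques surface is isomorphic either to a smooth plane quintic or to a smooth complete intersection of two cubics in $\PP^3$. Both cases occur.

Consequently $\Cliff C=\gon C-2$ for every smooth irreducible curve $C$ of genus at least $4$ on an Enriques surface with $C^2\ne10,18$, and neither value can be omitted.
\end{thm}

Applications of \cite[Thm.~1.1]{kl2} to curves with $C^2\neq18$ are therefore unaffected. We do not re-examine those with $C^2=18$, such as that case of \cite[Cor.~1.2]{kl2}.

As in \cite{kl2}, we argue according to the \emph{Clifford dimension} $r$, the least dimension of a series computing the Clifford index, and we rely on the description in \cite{elms,ma} of the curves with $r\le9$. No result of \cite{kl2} is used. The main tool of that paper is a case analysis of vector bundles of rank at least three and of their quotients. We need none of these. Bundles of rank two settle the plane curves, because we let the centre of projection vary. For $r\ge4$ we use Castelnuovo's genus bound instead of vector bundles. When $r\ge10$ we apply it to $C$ itself. When $4\le r\le9$ we lift the series computing the Clifford index to the surface, an idea taken from \cite[\S5]{kl2}, and apply the bound to a general member of the lifted system.

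Section~\ref{sec:prel} states the published results that we use. Section~\ref{sec:plane} treats $r=2$. Section~\ref{sec:cubics} contains the counterexample, which has $r=3$, and can be read on its own. Sections~\ref{sec:mid} and~\ref{sec:high} exclude $4\le r\le9$ and $r\ge10$.

\section{Preliminary results}\label{sec:prel}

Linear and numerical equivalence are written $\sim$ and $\equiv$. On a curve or a surface, $D_1\le D_2$ means that $h^0(D_2-D_1)>0$.

\subsection{Enriques surfaces}
Let $S$ be an Enriques surface. Then $\Pic S$ is countable, $\Num S\cong U\oplus E_8(-1)$ and $\chi(D)=\frac12D^2+1$. If $D$ is nef and big, then $H^1(D)=0$ and $\dim|D|=\frac12D^2$. For an effective $D$ with $D^2>0$ put
\[ \phi(D)=\min\{|F.D| : F^2=0,\ F\not\equiv0\}. \]
The following facts hold for every such $D$.

\begin{itemize}
\item[(S1)] One has $\phi(D)^2\le D^2$ \cite[Cor.~2.7.1]{cd}. If the inequality is strict, then $\phi(D)^2+\phi(D)-2\le D^2$ \cite[Prop.~1.4]{kl1}.
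\item[(S2)] There is a nef $D'$ with $(D')^2=D^2$ such that $D-D'$ is linearly equivalent to a sum, possibly empty, of smooth rational curves \cite[Thm.~3.2.1]{cd}.
\item[(S3)] If $D$ is nef, there is an elliptic pencil $|2E|$ with $E.D=\phi(D)$ (see \cite[\S2]{kl1}). Its double fibres are $2E$ and $2E'$, with $E'\sim E+K_S$. In particular a smooth curve in $|D|$ has gonality at most $2\phi(D)$.
\item[(S4)] If $D$ is nef and $|D|$ has a base point, then $\phi(D)=1$ \cite[Prop.~3.1.6, Thm.~4.4.1]{cd}.
\end{itemize}
If $\phi(D)=1$ and $D^2=2m$, choose $F_0$ with $F_0^2=0$ and $F_0.D=1$. Then
\begin{equation}\label{eq:phi1}
D\sim mF_0+F_1,\qquad F_0^2=F_1^2=0,\qquad F_0.F_1=1,
\end{equation}
and $F_0$, $F_1$ are effective by Riemann--Roch.

Let $\Lambda\subseteq|N|$ be a linear system on $S$ without fixed components. Suppose that it cuts on a smooth curve $C$ a series whose fixed divisor has degree $b$. Let $\tilde S\to S$ resolve $\Lambda$ by successive blow-ups at base points, of multiplicities $m_i\ge1$, and let $H$ be the class of the resulting free system. As $C$ is smooth, $b$ is the sum of the $m_i$ over the centres lying on the strict transforms of $C$. Hence
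\begin{equation}\label{eq:res}
H.K_{\tilde S}=\sum m_i\ge b,\qquad H^2=N^2-\sum m_i^2\le N^2-b .
\end{equation}
If the image of the map defined by $\Lambda$ is a curve, that curve is rational, because $h^1(\OO_S)=0$.

\subsection{Exceptional curves}
Except in Section~\ref{sec:cubics}, $C$ is an exceptional curve on $S$, of genus $g$, gonality $k$ and Clifford dimension $r\ge2$. We put $L=\OO_S(C)$, so that $L^2=2g-2$. We fix a line bundle $A$ computing $\Cliff C=k-3$ with $\dim|A|=r$. Its degree is
\[ d=k+2r-3 . \]
We use three facts that hold for all exceptional curves.

\begin{itemize}
\item[(C1)] The bundle $A$ is very ample and $k\ge2r$ \cite[Lemma~1.1 and proof of Prop.~3.2]{elms}. Thus $d<2k$. If $r=2$, then $C$ is a smooth plane curve of degree $d\ge5$.
\item[(C2)] If $r=3$, then $C$ is a complete intersection of two cubics \cite[Satz~1]{ma}.
\item[(C3)] If $3\le r\le9$, then $k=2r$, $g=4r-2$ and $2A\sim K_C$ \cite[Thms.~3.6, 3.7 and \S5]{elms}.
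\end{itemize}
The next observation is also from \cite{elms}.

\begin{lemma}\label{rank4}
The image of $C$ under $|A|$, or under a subseries of $|A|$, lies on no quadric of rank at most $4$.
\end{lemma}

\begin{proof}
The image is nondegenerate, so such a quadric has rank $3$ or $4$. Its rulings give pencils $P_1,P_2$ on $C$, possibly equal, with $P_1+P_2\le A$. This contradicts $d<2k$.
\end{proof}

Finally we recall Castelnuovo's bound \cite[III.2]{acgh}. A smooth curve mapped birationally onto a nondegenerate curve of degree $\delta$ in $\PP^s$, $s\ge2$, has genus at most
\begin{equation}\label{eq:cast}
\sum_{j\ge1}\max\{0,\ \delta-1-j(s-1)\}.
\end{equation}

\section{Plane curves}\label{sec:plane}

The following statement is \cite[Prop.~3.1]{kl2}; degree at least $9$ was treated earlier in \cite{glm}. We use the rank two bundles of Lazarsfeld \cite{la}, attached to the whole family of minimal pencils, as Ciliberto and Pareschi \cite{cp} did on $K3$ surfaces.

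\begin{prop}\label{plane}
No curve on an Enriques surface is isomorphic to a smooth plane curve of degree $d\ge6$.
\end{prop}

\begin{proof}
Suppose that $C$ is such a curve, with $A=\OO_C(1)$. Then $k=d-1\ge5$ and $L^2=(k+1)(k-2)$. For $p\in C$ let $A_p=A-p$ and $V_p=H^0(A_p)^*$. Let $\E_p$ be the dual of the kernel of $H^0(A_p)\otimes\OO_S\to A_p$. It is a rank two bundle with $c_1=L$ and $c_2=k$, and there is an exact sequence
\begin{equation}\label{eq:lm}
0\longrightarrow V_p\otimes\OO_S\longrightarrow \E_p\longrightarrow L|_C-A_p\longrightarrow0 .
\end{equation}
Since $\deg(L|_C-A_p)\ge g$ and $h^1(\OO_S)=0$, the bundle $\E_p$ is globally generated outside a finite set. On the other hand $\E_p\otimes K_S$ is not globally generated at $p$. Indeed it surjects onto $K_C-A+p$, which has $p$ as a base point by Riemann--Roch.

Call a rank two bundle with $c_1\equiv L$ \emph{stable} if every line bundle $M$ with a nonzero map to it satisfies $2M.L<L^2$.

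\smallskip\noindent
\emph{Step 1: $\E_p$ is stable for only finitely many $p$.}
A map between two stable bundles cannot have generic rank one, since its kernel or the double dual of its image would violate stability. So a nonzero map has nonzero determinant. This determinant is a section of a numerically trivial line bundle, so the map is an isomorphism. It follows that the space of maps has dimension at most one. Now Riemann--Roch gives
\[ \chi(\E_p^*\otimes\E_q)=4+L^2-4k=k^2-5k+2\ge2 . \]
If $\E_p$ and $\E_q$ are stable, we get $H^2(\E_p^*\otimes\E_q)\ne0$, whence $\E_q\cong\E_p\otimes K_S$ by Serre duality. Thus $\E_q$ is not globally generated at $p$. For fixed $q$ this leaves finitely many $p$.

\smallskip\noindent
\emph{Step 2: the remaining pencils extend to $S$.}
If $\E_p$ is not stable, there is an exact sequence
\[ 0\longrightarrow M\longrightarrow\E_p\longrightarrow\I_\xi\otimes N\longrightarrow0 \]
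with $\xi$ finite, $M+N\sim L$, $M.N\le k$ and $2N.L\le L^2$. The system $|N|$ is nonempty and has no fixed components, so $N$ is nef. The Hodge index theorem gives $N^2L^2\le(N.L)^2\le\frac12(N.L)L^2$, whence
\begin{equation}\label{eq:MN}
N^2\le M.N\le k .
\end{equation}
The composition $V_p\otimes\OO_S\to\E_p\to N$ is nonzero, and remains so on $C$ because $H^0(N-L)=0$. By \eqref{eq:lm}, the image of $V_p\otimes\OO_C\to\E_p|_C$ is $A_p$, with $V_p$ mapping onto $H^0(A_p)$. Hence some pencil in $|N|$ cuts on $C$ the series $|A_p|+Z_p$, where $Z_p$ is a fixed divisor.

\smallskip\noindent
\emph{Step 3: conclusion.}
As $\Pic S$ is countable, the same $N$ occurs for infinitely many $p$. Then $A\le N|_C$. Otherwise, by Riemann--Roch, all these $p$ would be base points of $|K_C-N|_C+A|$, which is nonempty because its degree exceeds $g$. So $N.L>k$, and $N^2>0$ by \eqref{eq:MN}. As $|N|$ contains more than one pencil, $N^2\ge4$. The function $(x+k)^2/x$ decreases on $(0,k]$, so \eqref{eq:MN} and the Hodge index theorem give
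\[ (k+1)(k-2)=L^2\le\frac{(N.L)^2}{N^2}\le\frac{(N^2+k)^2}{N^2}\le\frac{(k+4)^2}{4}. \]
This forces $k=5$, $N^2=4$ and $N.L=9$.

Write $N|_C\sim A+Z$ with $Z$ effective of degree $3$. The divisors $Z_p$ and $Z+p$ are linearly equivalent of degree $4<k$, so they are equal. Two of our pencils span the net $|N|$, which therefore cuts $|A|+Z$ on $C$. The image of the associated map $S\dashrightarrow\PP^2$ contains a smooth sextic, so it is not a rational curve, and the map is dominant. By \eqref{eq:res} its degree is at most $4-3=1$. This is impossible, as $S$ is not rational.
\end{proof}

\section{Complete intersections of two cubics}\label{sec:cubics}

The surface constructed here is an analogue in $\PP^4$ of Castelnuovo's quintic model of an Enriques surface, for which see \cite[\S2]{do} and \cite{mmv}.

\begin{prop}\label{example}
There is an Enriques surface containing a smooth curve $C$ with $C^2=18$ that is isomorphic to a complete intersection of two cubics in $\PP^3$. This curve has gonality $6$ and Clifford index $3$.
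\end{prop}

\begin{proof}
\emph{The surface.}
Let $x_0,\dots,x_3$ be affine coordinates on $(\PP^1)^4$, and let $\iota$ be the involution $x\mapsto-x$. For $I\subseteq\{0,1,2,3\}$ put $x_I=\prod_{i\in I}x_i$. For general coefficients $a_I$, let $X$ be the intersection of the two divisors of type $(1,1,1,1)$ given by
\begin{equation}\label{eq:X}
\sum_{|I|\ \mathrm{even}}a_Ix_I=0,\qquad \sum_{|I|\ \mathrm{odd}}a_Ix_I=0 .
\end{equation}
View the $x_I$ as sections of $\OO(1,1,1,1)$. At each of the sixteen fixed points of $\iota$ exactly one of them is nonzero, so $X$ contains no fixed point. At any other point some even and some odd monomial are nonzero, so $X$ is a smooth surface by Bertini's theorem. It is a $K3$ surface by adjunction and the Lefschetz theorem. Hence $S=X/\iota$ is an Enriques surface.

Let $E_i$ and $E_i'$ be the images in $S$ of $\{x_i=\infty\}$ and $\{x_i=0\}$. They are disjoint and have square zero. If we set two coordinates equal to $0$ or $\infty$, equations \eqref{eq:X} become $a+a'x_ix_j=a''x_i+a'''x_j=0$ in the other two. These have two simple solutions, exchanged by $\iota$, with $x_i,x_j\ne0,\infty$. So two of the eight curves with different indices meet transversally at one point, and no three of the curves have a common point.

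\smallskip\noindent
\emph{The curve.}
Consider the map
\[ \psi:S\dashrightarrow\PP^4,\qquad (u:v:y_1:y_2:y_3)=(1:x_0^2:x_0x_1:x_0x_2:x_0x_3), \]
and let $\Sigma$ be the closure of its image. Since $\CC(X)=\CC(\Sigma)(x_0)$ has degree at most two over $\CC(\Sigma)$, the map $\psi$ is birational onto $\Sigma$. It is defined by the system $\Lambda$ spanned by
\begin{gather*}
2E_0+E_1+E_2+E_3,\qquad 2E_0'+E_1+E_2+E_3,\\
D_j=E_0+E_0'+(E_1+E_2+E_3-E_j)+E_j'\qquad(j=1,2,3).
\end{gather*}
These divisors have square $18$. The first two show that every base point lies on some $E_j$ with $j\ge1$. Intersecting $E_j$ with $D_j$, we find that the base points are the nine points
\[ E_0\cap E_j,\quad E_0'\cap E_j\quad(1\le j\le3),\qquad E_i\cap E_j\quad(1\le i<j\le3). \]
At each of them two members of $\Lambda$ are smooth and transversal. At $E_i\cap E_j$ take $D_i$ and $D_j$. At $E_0\cap E_j$ take $2E_0'+E_1+E_2+E_3$ and $D_j$, and symmetrically at $E_0'\cap E_j$. So the base scheme consists of nine reduced points. Therefore $\deg\Sigma=18-9=9$, and by Bertini's theorem a general $C\in\Lambda$ is smooth and irreducible, of genus $10$.

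\smallskip\noindent
\emph{The cubics.}
Multiply the two equations \eqref{eq:X} by $x_0^2$ and $x_0^3$ respectively. This shows that the cubics
\begin{align*}
G_1&=a_\emptyset u^2v+uv\sum_j a_{0j}y_j+u\sum_{i<j}a_{ij}y_iy_j+a_{0123}\,y_1y_2y_3,\\
G_2&=a_0\,uv^2+uv\sum_j a_{j}y_j+v\sum_{i<j}a_{0ij}y_iy_j+a_{123}\,y_1y_2y_3
\end{align*}
vanish on $\Sigma$, where $i,j$ run over $\{1,2,3\}$. The cubic $G_1$ is irreducible, being linear in $v$ with coprime coefficients, and $G_2$ is not a multiple of it. As $\deg\Sigma=9$, the surface $\Sigma$ is the complete intersection $G_1=G_2=0$.

Thus $\psi$ maps $C$ birationally onto a hyperplane section of $\Sigma$, which is a complete intersection of two cubics in $\PP^3$. That section has arithmetic genus $10=g(C)$, so it is isomorphic to $C$.

\smallskip\noindent
\emph{The invariants.}
These are well known \cite{ma}, and we recall the argument. Since $K_C=\OO_C(2)$, the bundle $\OO_C(1)$ gives $\Cliff C\le9-6=3$. A free pencil of degree at most $5$ would give at most five distinct points imposing dependent conditions on quadrics. Four of them would be collinear, and their line would lie on both cubics, which is absurd. So $\gon C\ge6$. Both bounds are equalities because $\gon C\le\Cliff C+3$.
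\end{proof}

\begin{rem}
Since $C.E_1=4$, the class of $C$ is not divisible by $3$, so this is the case that \cite[\S4.2]{kl2} sets out to exclude. There $S$ is mapped onto a surface $S_0\subset\PP^3$ containing the curve, and a cubic through the curve cuts a residual curve on $S_0$. The argument assumes that the two curves meet away from $\Sing S_0$, and \cite[\S4.2.1]{kl2} deduces that $S_0$ is normal from the birationality of the map. Neither step is justified, because a birational image may have a double curve. Where the given curve crosses it on one branch of $S_0$, the residual curve passes through the same point on the other branch.
\end{rem}

\section{Curves of Clifford dimension between $4$ and $9$}\label{sec:mid}

Suppose that $4\le r\le9$. By (C3),
\[ k=2r,\qquad d=4r-3,\qquad L^2=2d,\qquad 2A\sim K_C . \]
Put $\phi=\phi(L)$. By (S3) we have $\phi\ge r$. Since $8r-6$ is not a square, (S1) gives $\phi^2+\phi-2\le8r-6$. It follows that
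\[ \phi=r\in\{4,5,6\}. \]
We fix $E$ and $E'$ as in (S3), with $E.L=r$.

\begin{lemma}\label{lift}
Let $A'$ be either $A$ or $A-q$ for a point $q\in C$, and let $n=\dim|A'|$. Let $B$ be a nef and big divisor on $S$ with $A'+B|_C\le K_C$. Then $L+K_S\sim M+N$, where $M\ge B$, the divisor $N$ is nef and big, and some $n$-dimensional system $\Lambda\subseteq|N|$ without fixed components cuts on $C$ the series $|A'|$ plus a fixed divisor $Z$. Moreover $b=\deg Z$ satisfies
\[ N^2-b\ge2n-1 . \]
If equality holds, a general member of $\Lambda$ is smooth and irreducible, and $\Lambda$ maps it birationally onto a curve of degree $2n-1$ in $\PP^{n-1}$. If equality holds and $n\ge4$, then $b\le3$.
\end{lemma}

\begin{proof}
The series $|A'|$ is free and $n\ge3$. Since $H^0(K_S-B)=H^1(K_S-B)=0$, restriction identifies $|L+K_S-B|$ with $|K_C-B|_C|$. The latter contains $|A'|$ plus a fixed divisor. Removing the fixed components of the corresponding system on $S$ gives $\Lambda$, $N$ and $M$.

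Let $\Sigma\subset\PP^n$ be the image of $S$ under $\Lambda$. It contains the image of $C$ under $|A'|$. If $\Sigma$ were a curve, it would be rational of degree at least $3$, and $C$ would have a pencil of degree at most $d/3<k$. So $\Sigma$ is a surface and $N$ is big. A nondegenerate surface of degree $n-1$ in $\PP^n$ is a scroll, possibly a cone, or the Veronese surface, and so lies on a quadric of rank at most $4$. Hence $\deg\Sigma\ge n$ by Lemma~\ref{rank4}.

Assume that $N^2-b\le2n-1$. In the notation of \eqref{eq:res}, we have $\delta:=H^2\le2n-1$, so $\tilde S\to\Sigma$ is birational. The preimage $Y$ of a general hyperplane is therefore smooth and irreducible, and is birational to a nondegenerate curve of degree $\delta$ in $\PP^{n-1}$. We compare the adjunction formula
\[ 2g(Y)-2=\delta+\sum m_i \]
with the bound \eqref{eq:cast}.

If $\delta\le2n-3$, then $g(Y)\le\delta-n+1$ and $\sum m_i<0$, which is absurd. If $\delta=2n-2$, then $g(Y)\le n$, so $\Lambda$ has no base points. Then $N^2=2n-2$ and $\dim|N|=n-1<\dim\Lambda$, which is absurd too.

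Hence $\delta=N^2-b=2n-1$. By \eqref{eq:res}, all the $m_i$ equal $1$ and their sum is $b$. In particular the image of $Y$ in $S$ is smooth. If $n\ge4$, then \eqref{eq:cast} gives $g(Y)\le n+2$, that is, $b\le3$.
\end{proof}

\begin{lemma}\label{nobig}
No nef and big divisor $B$ on $S$ satisfies $B|_C\le A$.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{lift} applies with $A'=A$ and $n=r$. As $N.L=d+b$, the Hodge index theorem gives
\[ 2r-1\le N^2-b\le\frac{(d+b)^2}{2d}-b=2r-\frac32+\frac{b^2}{2d}. \]
So $b^2\ge d\ge13$ and $b\ge4$. The last assertion of Lemma~\ref{lift} now yields $N^2-b\ge2r$.

Since $N.L$ and $B.L$ are smaller than $L^2$, the sections of $N$ and $B$ restrict injectively to $C$. Hence $A-Z\sim K_C-N|_C\ge B|_C$ contributes to the Clifford index, and
\[ \Cliff(A-Z)=\Cliff(N|_C)\le N.L-N^2\le d-2r=\Cliff C . \]
But $\dim|A-Z|<r$, as $Z\neq0$. This contradicts the definition of $r$.
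\end{proof}

\begin{lemma}\label{square2}
Every effective divisor $B$ with $B^2=2$ satisfies $B.L\ge2r+1$. If $B$ is nef and equality holds, then $B|_C-q\le A$ for some $q\in C$.
\end{lemma}

\begin{proof}
By (S2) we may assume that $B$ is nef. Suppose that $B.L\le2r+1$, and let $P$ be the moving part of the pencil cut on $C$ by $|B|$. The base point free pencil trick and Riemann--Roch give
\[ 2(r+1)\le h^0(A-P)+h^0(A+P)=2h^0(A-P)+\deg P . \]
Thus $P\le A$, and $P\ne B|_C$ by Lemma~\ref{nobig}. Since $\deg P\ge k=2r$, we get $B.L=2r+1$ and $P=B|_C-q$ for some $q$.
\end{proof}

\subsection{The cases $r=5$ and $r=6$}
Write $\Num S=\langle E,f\rangle\oplus E_8(-1)$ with $f^2=0$ and $E.f=1$. Then $L\equiv aE+rf+\lambda$ for an integer $a$ and some $\lambda\in E_8$. For $w\in E_8$ the class $F=f+w+\frac12\|w\|^2E$ satisfies
\[ F^2=0,\qquad F.E=1,\qquad F.L=\frac{L^2}{2r}+\frac r2\,\Bigl\|w-\frac\lambda r\Bigr\|^2 . \]
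The lattice $E_8$ has covering radius $1$ \cite[Ch.~4, \S8.1]{cs}, so we can choose $w$ with
\[ F.L\le4-\frac3r+\frac r2 . \]
For $r=4,5,6$ this means $F.L\le5,5,6$ respectively. The class $E+F$ is effective of square $2$, and $(E+F).L\le9,10,12$ respectively. For $r=5$ and $r=6$ this contradicts Lemma~\ref{square2}.

\subsection{The case $r=4$}
Here $L^2=26$ and $d=13$. By the preceding paragraph, (S2) and Lemma~\ref{square2}, there are a nef $B$ and a point $q\in C$ with
\[ B^2=2,\qquad B.L=9,\qquad B|_C-q\le A . \]
We note two further consequences of Lemma~\ref{square2}.
\begin{itemize}
\item[(a)] If $F$ is effective with $F^2=0$ and $F.L=4$, then $F\equiv E$. Otherwise $(E+F).L=8$ and $0<(E+F)^2\le64/26$, so that $(E+F)^2=2$.
\item[(b)] If $D$ is as in \eqref{eq:phi1}, then $D.L\ge(m-1)F_0.L+9\ge4m+5$, since $(F_0+F_1)^2=2$.
\end{itemize}

Apply Lemma~\ref{lift} with $A'=A-q$ and $n=3$. As $N.L=12+b$, it gives
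\[ M.N=12-(N^2-b)\le7 . \]
Since $M.L\ge B.L=9$, we have $M^2=2m>0$. By (S2) there is a nef $M'\le M$ of square $2m$. Then $M'|_C\le M|_C\le K_C-A'\sim A+q$, so $M'|_C+Z'\sim A+q$ with $Z'$ effective. By Lemma~\ref{nobig}, $Z'$ does not contain $q$. But $q$ is a base point of $|A+q|$ by Riemann--Roch, so it is a base point of $|M'|$. Now (S4) and (b) give $M.L\ge M'.L\ge4m+5$, whence
\[ 7\ge M.N=M.L-2m\ge2m+5 . \]
Therefore
\[ M^2=2,\qquad M.L=9,\qquad N^2=10,\qquad N.L=17,\qquad b=5 . \]
By (S1) we have $\phi(M)=1$. In the decomposition \eqref{eq:phi1} of $M$, one summand has intersection $4$ with $L$, and so is numerically $E$ by (a). Thus $E.M=1$ and $E.N=3$.

Equality holds in Lemma~\ref{lift}. A general $Q\in\Lambda$ is therefore a smooth curve of genus $6$ mapped birationally, hence isomorphically, onto a plane quintic. (A plane quintic also appears, and is excluded differently, in \cite[Prop.~2.8]{kl2}.) As $\gon Q=4$, we have $\phi(N)\ge2$ by (S3).

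Let $h=\OO_Q(1)$. Then $K_Q\sim2h$, and $N|_Q\sim h+W$ with $W$ effective. The divisors $e=E|_Q$ and $e'=E'|_Q$ are disjoint of degree $3$, and $K_S|_Q\sim e'-e$. Adjunction gives
\[ W+e'\sim h+e . \]
We claim that $e\le h$ or $e'\le h$. If $e\not\le h$, then $h^0(h+e)=3=h^0(h)$ by Riemann--Roch, so $e$ is the fixed divisor of $|h+e|$. Hence $W$ contains $e$, and $h\sim e'+(W-e)$. This proves the claim.

After exchanging $E$ and $E'$ if necessary, we have $h\sim e'+z$ with $z$ effective of degree $2$. Then
\[ (N-E)|_Q\sim K_Q-e'\sim h+z . \]
This bundle has base points, since $h^0(h+z)=2+h^0(h-z)=3$.

The divisor $N-E$ is effective, with $(N-E)^2=4$, $(N-E).N=7$ and $(N-E).L=13$. By (S2) choose a nef $D\le N-E$ with $D^2=4$. The Hodge index theorem gives $D.N\ge\sqrt{40}$, so $D.N=7$ and $D|_Q\sim(N-E)|_Q$. Hence $|D|$ has base points, and by (S4) we can write $D\sim2F_0+F_1$ as in \eqref{eq:phi1}. By (b) we have $13\ge D.L\ge F_0.L+9$, so $F_0\equiv E$ by (a). Then $F_1.N=7-6=1$, contradicting $\phi(N)\ge2$.

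This excludes $4\le r\le9$.

\section{Curves of Clifford dimension at least $10$}\label{sec:high}

Suppose that $r\ge10$, so that $k\ge20$ by (C1). By (S1) and (S3) we have $k^2\le4\phi(L)^2\le4L^2$, whence
\begin{equation}\label{eq:big}
g>\frac{k^2}{8}.
\end{equation}
We show that this contradicts Castelnuovo's bound. The estimate in the next two paragraphs is that of \cite[\S3]{elms}. It was combined with (S1) by Zube \cite{zu} to bound $g$ from below.

The quadratic forms of rank at most $4$ make up a cone of dimension $4r-2$ in $\operatorname{Sym}^2H^0(A)$. By Lemma~\ref{rank4}, this cone meets the kernel of $\operatorname{Sym}^2H^0(A)\to H^0(2A)$ only at the origin. Hence $h^0(2A)\ge4r-2$.

If $h^1(2A)\le1$, Riemann--Roch gives $g\le2d-4r+4=2k-2$, which is incompatible with \eqref{eq:big} for $k\ge20$. So $2A$ contributes to the Clifford index, and
\[ k-3\le\Cliff(2A)\le2d-2(4r-3)=2k-4r . \]
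Thus $k\ge4r-3$.

Now apply \eqref{eq:cast} to $C\subset\PP^r$. If the sum has $m$ nonzero terms, it equals $\frac12m(2d-r-1)-\frac12m^2(r-1)$. Maximizing over real $m$, we get
\[ g\le\frac{(2d-r-1)^2}{8(r-1)}=\frac{(2k+3r-7)^2}{8(r-1)}<\frac{(3k)^2}{8\cdot9}=\frac{k^2}{8}, \]
contrary to \eqref{eq:big}.

\begin{proof}[Proof of Theorem~\ref{main}]
By this section and the previous one, an exceptional curve on an Enriques surface has $r=2$ or $r=3$. If $r=2$, it is a plane quintic by (C1) and Proposition~\ref{plane}, and $C^2=10$. If $r=3$, it is a complete intersection of two cubics by (C2), and $C^2=18$. The first case occurs by \cite{sta,ume} and the second by Proposition~\ref{example}.
\end{proof}

\begin{thebibliography}{ELMS}

\bibitem[ACGH]{acgh} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths, J.~Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.

\bibitem[CD]{cd} F.~Cossec, I.~Dolgachev, \emph{Enriques surfaces I}, Birkh\"auser, 1989.

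\bibitem[CM]{cm} M.~Coppens, G.~Martens, \emph{Secant spaces and Clifford's theorem}, Compositio Math. 78 (1991), 193--212.

\bibitem[CP]{cp} C.~Ciliberto, G.~Pareschi, \emph{Pencils of minimal degree on curves on a $K3$ surface}, J. Reine Angew. Math. 460 (1995), 15--36.

\bibitem[CS]{cs} J.~H.~Conway, N.~J.~A.~Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem[Do]{do} I.~Dolgachev, \emph{A brief introduction to Enriques surfaces}, arXiv:1412.7744.

\bibitem[ELMS]{elms} D.~Eisenbud, H.~Lange, G.~Martens, F.-O.~Schreyer, \emph{The Clifford dimension of a projective curve}, Compositio Math. 72 (1989), 173--204.

\bibitem[GLM]{glm} L.~Giraldo, A.~F.~Lopez, R.~Mu\~noz, \emph{On the projective normality of Enriques surfaces}, Math. Ann. 324 (2002), 135--158.

\bibitem[Kn1]{kn2} A.~L.~Knutsen, \emph{Exceptional curves on Del Pezzo surfaces}, Math. Nachr. 256 (2003), 58--81.

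\bibitem[Kn2]{kn3} A.~L.~Knutsen, \emph{On two conjectures for curves on $K3$ surfaces}, Internat. J. Math. 20 (2009), 1547--1560.

\bibitem[KL1]{kl1} A.~L.~Knutsen, A.~F.~Lopez, \emph{Brill--Noether theory of curves on Enriques surfaces I: the positive cone and gonality}, Math. Z. 261 (2009), 659--690. (Proposition~1.4 is Proposition~1 in arXiv:0803.4098.)

\bibitem[KL2]{kl2} A.~L.~Knutsen, A.~F.~Lopez, \emph{Brill--Noether theory of curves on Enriques surfaces, II. The Clifford index}, arXiv:1308.1074. (Statements and numbering are quoted from the arXiv version.)

\bibitem[La]{la} R.~Lazarsfeld, \emph{Brill--Noether--Petri without degenerations}, J. Differential Geom. 23 (1986), 299--307.

\bibitem[Ma]{ma} G.~Martens, \emph{\"Uber den Clifford-Index algebraischer Kurven}, J. Reine Angew. Math. 336 (1982), 83--90.

\bibitem[MMV]{mmv} G.~Martin, G.~Mezzedimi, D.~C.~Veniani, \emph{Enriques surfaces of non-degeneracy $3$}, arXiv:2203.08000.

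\bibitem[St]{sta} E.~Stagnaro, \emph{Constructing Enriques surfaces from quintics in $\PP^3_K$}, in: Algebraic geometry: open problems, Lecture Notes in Math. 997, Springer, 1983, 400--403.

\bibitem[Um]{ume} Y.~Umezu, \emph{Normal quintic surfaces which are birationally Enriques surfaces}, Publ. Res. Inst. Math. Sci. 33 (1997), 359--384.

\bibitem[Zu]{zu} S.~Zube, \emph{Exceptional linear systems on curves on Enriques surfaces}, arXiv:alg-geom/9203001.

\end{thebibliography}

\end{document}
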